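\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist,a4wide}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eu}{\mathrm e}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\TO}{TO}
\DeclareMathOperator{\Ext}{Ext}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Turning vector bundles in the metastable range and over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

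\begin{document}

\begin{abstract}
A vector bundle is turnable if its identity can be joined to minus the identity through bundle automorphisms. We show that a rank-$2k$ bundle over a complex of dimension at most $4k-3$ is turnable precisely when it has a stable complex structure whose destabilisation obstruction is divisible by a fixed Euler class. The bound $4k-3$ is optimal for every $k\geq 11$. For $k\geq 9$ we also describe the turnable rank-$2k$ bundles over spheres of every dimension.

Over $2k$-dimensional complexes we obtain a cohomological criterion with no hypothesis on torsion. It completes a theorem of Crowley, Nagy, Sims and Yang for even $k$ and corrects it for odd $k$. As applications, we characterise the closed manifolds with turnable tangent bundle and answer a question about the Chern classes of turned bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

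Let $E\to B$ be an oriented Euclidean vector bundle of rank $2k\geq4$ over a connected finite $CW$-complex. Following Crowley, Nagy, Sims and Yang \cite{CNSY}, we call a path of automorphisms $\psi_t$ from $1_E$ to $-1_E$ a \emph{turning} of $E$. It is \emph{positive} if, on a fibre identified with $\C^k$ as an oriented space, it is path homotopic to $t\mapsto e^{i\pi t}$. Every turning is positive for exactly one orientation of $E$, so it is enough to decide when $E$ is \emph{positive-turnable}.

A complex structure $J$ gives the turning $e^{\pi tJ}$, and stably all turnings arise in this way \cite[Section 5]{CNSY}. Hence a positive turning of $E$ induces a \emph{stable complex structure}, by which we mean an orthogonal complex structure $J$ on $E\oplus\C^N$, with $N$ large, which is compatible with the orientation. The problem is to recognise the stable complex structures which are so induced.

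The main results of \cite{CNSY} address the first unstable dimension. They concern $B=S^{2k}$ and, more generally, $\dim B\leq 2k$, where for even $k$ the group $H^{2k}(B;\Z)$ is assumed to have no $2$-torsion. Here we treat all complexes of dimension at most $4k-3$, and spheres of any dimension. Our references to \cite{CNSY} are to its arXiv version.

\subsection{Turnability in the metastable range}
Write $F=(E\oplus\C^N,J)$, let $H$ be the Hopf line bundle over $\C P^{N-1}$ and let $H^2=H\otimes H$. For a virtual bundle $\alpha$ over $Y$, let $\omega^0(Y;\alpha)$ be the zeroth stable cohomotopy group of the Thom spectrum $Y^\alpha$. A vector bundle $\xi$ has an Euler class $\gamma(\xi)\in\omega^0(Y;-\xi)$. In Definition~\ref{d:kappa} we introduce a relative Euler class
\[
\kappa(E,J)\in\omega^0(B\times\C P^{N-1};H^2-H\otimes F).
\]
We say that it is \emph{divisible by} $\gamma(H^2)$ if it equals $\gamma(H^2)\kappa'$ for some $\kappa'\in\omega^0(B\times\C P^{N-1};2H^2-H\otimes F)$. This one class governs both complex structures and turnings.

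\begin{theorem}\label{t:meta}
Let $J$ be a stable complex structure on an oriented rank-$2k$ bundle $E\to B$.
\begin{compactenum}[a)]
\item If $\dim B\leq4k-2$, then $J$ is induced by a complex structure on $E$ if and only if $\kappa(E,J)=0$.
\item If $\dim B\leq4k-3$, then $J$ is induced by a turning of $E$ if and only if $\kappa(E,J)$ is divisible by $\gamma(H^2)$. Thus $E$ is positive-turnable if and only if this holds for some $J$.
\item For every $k\geq11$ there is a pair $(E,J)$ over a complex of dimension $4k-2$ such that $\kappa(E,J)$ is divisible by $\gamma(H^2)$, but $E$ has no turning.
\end{compactenum}
\end{theorem}

The use of stable cohomotopy Euler classes for problems about monomorphisms is due to Crabb \cite{Crabb}, and in the language of normal bordism to Koschorke \cite{Kos}; see also \cite[Appendix]{CR}. Part a) is a direct application of their method and is included for comparison with b). Complex bundles in the metastable range, and their underlying real bundles, have also been studied through Weiss calculus by Hu \cite{Hu} and by Boyde and Taggart \cite{BT}.

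\subsection{Bundles over spheres}
The positive-turnable rank-$2k$ bundles over $S^n$, $n\geq2$, form a subgroup $\mathcal T_{n,k}\subseteq\pi_{n-1}(SO_{2k})$ \cite[Proposition 1.6]{CNSY}. The stably trivial bundles are those in the image of $\partial\colon\pi_n(SO/SO_{2k})\to\pi_{n-1}(SO_{2k})$. Conjugation by $e^{i\pi t}$ defines a circle action on $SO/SO_{2k}$, and hence a homomorphism
\[
\theta\colon\pi_n(SO/SO_{2k})\to\pi_{n+1}(SO/SO_{2k}).
\]
This is a form of the relative Bott suspension of James \cite{J69}. Let $r\colon\wt K(S^n)\to\wt{KO}(S^n)$ be realification.

\begin{theorem}\label{t:spheres}
Let $k\geq9$ and $n\geq2$.
\begin{compactenum}[a)]
\item The bundle $\partial\alpha$ is positive-turnable if and only if $\theta\alpha=0$.
\item The image of $\mathcal T_{n,k}$ in $\wt{KO}(S^n)$ is $r\wt K(S^n)$ if $n\leq4k-4$, and is zero if $n>4k-4$.
\end{compactenum}
\end{theorem}

Thus $\mathcal T_{n,k}$ is an extension of $r\wt K(S^n)$ by $\partial(\ker\theta)$ for $n\leq 4k-4$, and equals $\partial(\ker\theta)$ for all larger $n$. We evaluate $\theta$ explicitly only for $n=2k$. The bundle $TS^6$ shows that some lower bound on $k$ is needed; Remark~\ref{r:small} records what we prove for $k\leq8$.

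\subsection{Bundles over $2k$-complexes}
The primary obstruction to destabilising $J$ is a class $\delta(E,J)\in H^{2k}(B;\Z)$, recalled in Section~\ref{s:2k}, which satisfies
\begin{equation}\label{eq:delta}
2\delta(E,J)=\eu(E)-c_k(J).
\end{equation}
Let $\rho_d$ be reduction mod $d$, and let $\times2$ be induced by the inclusion $\Z/2\to\Z/4$. Put
\[
Sq^2_E\colon H^{2k-2}(B;\Z)\to H^{2k}(B;\Z/2),\qquad y\mapsto Sq^2\rho_2y+w_2(E)\,\rho_2y.
\]

\begin{theorem}\label{t:2k}
Let $k\geq2$ and $\dim B\leq2k$. A stable complex structure $J$ on $E$ is induced by a turning if and only if
\begin{compactenum}[a)]
\item $k$ is even and $\rho_2\delta(E,J)=0$, or
\item $k$ is odd and $\rho_4\delta(E,J)\in(\times2)\,Sq^2_E\,H^{2k-2}(B;\Z)$.
\end{compactenum}
Thus $E$ is positive-turnable if and only if some $J$ satisfies this condition.
\end{theorem}

Part a) removes the torsion hypothesis from \cite[Theorem 1.4]{CNSY}. Part b) disagrees with that theorem: it compares $\eu(E)$ and $c_k(J)$ modulo $8$, and its indeterminacy involves $w_2(E)$. The difference is already visible over $S^{2k}$.

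\begin{corollary}\label{c:S2k}
An oriented rank-$2k$ bundle $E\to S^{2k}$ is turnable exactly in the following cases:
\begin{compactenum}[a)]
\item $k=2$ and $\eu(E)\equiv\pm p_1(E)/2\pmod4$;
\item $k=3$;
\item $k=4$, the stable class of $E$ is $2m$ times a generator, and $\eu(E)\equiv2m\pmod4$;
\item $k\geq6$ is even, $E$ is stably complex and $\eu(E)\equiv0\pmod4$;
\item $k\geq5$ is odd and $\eu(E)\equiv0\pmod8$.
\end{compactenum}
\end{corollary}

Cases a) and b), and case d) for $4\mid k$, agree with \cite[Theorem 1.3]{CNSY}. The other cases correct it. In Remark~\ref{r:error} we confirm the correction for odd $k$ by an independent argument and locate the error.

\begin{corollary}\label{c:mfd}
Let $M$ be a closed connected oriented smooth $2k$-manifold, $k\geq2$.
\begin{compactenum}[a)]
\item For even $k$, $TM$ is turnable if and only if it is stably complex and $\chi(M)\equiv\pm\sigma(M)\pmod4$, where $\sigma$ is the signature.
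\item For odd $k$, $TM$ is turnable if and only if it has a stable complex structure $J$ with $c_k(J)[M]\equiv\chi(M)\pmod8$.
\end{compactenum}
\end{corollary}

For instance, $T(S^4\times S^6)$ is not turnable. Here $\chi=4$, while $p_1=0$ forces $c_2(J)=0$ and then $24\mid c_5(J)$.

The question which closes \cite{CNSY} suggests that the Chern classes of a turned rank-$2k$ bundle vanish above $c_k$, and that $c_k$ is congruent to the Euler class. The second suggestion is correct, and the first is correct modulo $4$ but not integrally.

\begin{theorem}\label{t:chern}
If $J$ is induced by a positive turning of $E$, over a finite complex of any dimension, then $c_k(J)-\eu(E)$ and all $c_i(J)$ with $i>k$ are divisible by $4$. If $k\geq9$ and $k<i\leq2k-2$, then there is a turned rank-$2k$ bundle over $S^{2i}$ with $c_i(J)\neq0$.
\end{theorem}

\subsection*{Organisation}
Section~\ref{s:orbit} restates the turning problem in terms of an orbit of a circle action. Section~\ref{s:obstr} constructs $\kappa$ and proves Theorem~\ref{t:meta} a) and b). Section~\ref{s:spheres} proves Theorem~\ref{t:spheres} and Theorem~\ref{t:meta} c). Section~\ref{s:2k} proves Theorem~\ref{t:2k}, its corollaries and Theorem~\ref{t:chern}.

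\section{Turnings and Stiefel bundles}\label{s:orbit}

This section relates turnings to a circle action on a space of frames, and computes the action on the bottom homotopy group of a Stiefel manifold. We fix $W=\C^N$, with $N$ large compared with $k$ and $\dim B$, and also write $W$ for the trivial bundle.

\subsection{The orbit of a frame}
By Bott's theorem, $J\mapsto e^{\pi tJ}$ is a bijection from homotopy classes of stable complex structures on $E$ to homotopy classes of positive turnings of $E\oplus W$; see \cite[\S24]{Mil} and \cite[Section 5]{CNSY}. A turning $\psi$ of $E$ \emph{induces} $J$ if $\psi_t\oplus e^{i\pi t}$ is homotopic to $e^{\pi tJ}$. Such a $\psi$ is positive. A complex structure $J_E$ on $E$ \emph{induces} $J$ if $J_E\oplus i$ is homotopic to $J$.

Let $\MM$ be the space of real-linear isometric bundle embeddings $W\to E\oplus W$, and let $\iota\in\MM$ be the inclusion. Given $J$, the circle $T=\R/\Z$ acts on $\MM$ by
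\[
t\cdot s=e^{\pi tJ}\circ s\circ e^{-i\pi t}.
\]
The fixed set is the space $\MM_\C$ of complex-linear isometric embeddings $W\to F$.

\begin{lemma}\label{l:orbit}
The following hold over a finite complex of any dimension.
\begin{compactenum}[a)]
\item A turning $\Psi$ of $E\oplus W$ is homotopic to one of the form $\psi_t\oplus e^{i\pi t}$ if and only if the loop $t\mapsto\Psi_t\,\iota\,e^{-i\pi t}$ is null-homotopic in $\MM$. In particular, $J$ is induced by a turning if and only if the orbit $t\mapsto t\cdot\iota$ is null-homotopic.
\item $J$ is induced by a complex structure if and only if the path component of $\iota$ meets $\MM_\C$.
\end{compactenum}
\end{lemma}

\begin{proof}
Write $\GG_E$ for the group of orientation-preserving isometries of $E$. The map $\GG_{E\oplus W}\to\MM$, $g\mapsto g\iota$, is a fibration with fibre $\GG_E$.

a) The path $\phi_t=\Psi_t\circ(1_E\oplus e^{-i\pi t})$ runs from $1$ to $-1_E\oplus1_W$ and covers the given loop. The loop is therefore null-homotopic exactly when $\phi$ is homotopic, relative to its ends, to a path $\psi_t\oplus1_W$. Now multiply by $1_E\oplus e^{i\pi t}$.

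b) Paths in $\MM$ starting at $\iota$ have the form $g_u\iota$, and paths of complex structures starting at $J$ have the form $g_u^{-1}Jg_u$, where $g_u$ is a path in $\GG_{E\oplus W}$ with $g_0=1$. The embedding $g_1\iota$ is complex-linear exactly when $g_1^{-1}Jg_1$ has the form $J_E\oplus i$.
\end{proof}

\subsection{The circle action on the fibre}\label{ss:fibre}
The spaces $\MM$ and $\MM_\C$ are the spaces of sections of bundles with fibres
\[
V=SO_{2k+2N}/SO_{2k}\qquad\text{and}\qquad X=U_{k+N}/U_k.
\]
We regard these as spaces of embeddings $W\to\C^k\oplus W$, based at the inclusion $\iota_0$. Then $T$ acts on $V$ with fixed set $X$. The space $V$ is $(2k-1)$-connected and $X$ is $2k$-connected.

Sending a real line to the restriction to $W$ of the corresponding reflection embeds the stunted projective space
\[
P=\R P(\C^k\oplus W)/\R P(\C^k)
\]
in $V$. The remaining cells of $V$ have dimension at least $4k+1$ \cite{J76}. The embedding is equivariant when $t$ acts on lines by $e^{i\pi t}$. The bottom cell $S(\C^k\oplus\R)$ represents a generator $\epsilon$ of $\pi_{2k}(V)=\Z$. We orient it so that the orthogonal complement bundle over it, which is $TS^{2k}$, has Euler number $2$.

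Given $f\colon(D^n,S^{n-1})\to(V,X)$, the map $(t,y)\mapsto t\cdot f(y)$ is independent of $t$ for $y\in S^{n-1}$. Collapsing each of these circles in $T\times D^n$ gives a sphere $S^{n+1}$, and so we obtain
\[
\Theta(f)\in\pi_{n+1}(V).
\]
Equivalently, $\Theta(f)$ is the class of the orbit of $f$ in the space of maps $D^n\to V$ extending $f|_{S^{n-1}}$. On maps with $f(S^{n-1})=\iota_0$ this construction is additive, and it defines the homomorphism $\theta\colon\pi_n(V)\to\pi_{n+1}(V)$ of the introduction. We need its value on $\epsilon$; compare \cite{J69}.

\begin{lemma}\label{l:bottom}
If $k$ is even, then $\pi_{2k+1}(V)\cong\Z/2\oplus\Z/2$ with basis $\theta\epsilon,\ \epsilon\eta$. If $k$ is odd, then $\pi_{2k+1}(V)\cong\Z/4$ is generated by $\theta\epsilon$, and $2\theta\epsilon=\epsilon\eta$.
\end{lemma}

\begin{proof}
The $(2k+1)$-skeleton of $P$ is $S^{2k}\vee S^{2k+1}$. Since $Sq^2x^{2k}=kx^{2k+2}$ in $H^*(\R P^\infty;\Z/2)$, the next cell is attached by $(k\eta,2)$. Hence
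\[
\pi_{2k+1}(V)=(\Z/2\oplus\Z)/\langle(k\eta,2)\rangle.
\]
The map $(t,v)\mapsto[e^{i\pi t}v:e^{i\pi t}]$ takes $(0,1)\times\C^k$ homeomorphically onto the open $(2k+1)$-cell. So $\theta\epsilon$ is represented by an element whose second coordinate is $\pm1$, and the lemma follows.
\end{proof}

\section{The turning obstruction}\label{s:obstr}

We now translate Lemma~\ref{l:orbit} into stable cohomotopy. Section~\ref{ss:euler} recalls the method of \cite{Crabb,Kos} in the form we need, and Section~\ref{ss:kappa} applies it.

\subsection{Null-homotopies of Euler classes}\label{ss:euler}
Let $\xi$ be a vector bundle over a finite complex $Y$, and let $Q=\Omega^\infty\Sigma^\infty$. The sections of the bundle with fibres $Q(S^{\xi_y})$ form an infinite loop space whose group of components is $\omega^0(Y;-\xi)$. The zero section represents $\gamma(\xi)$. Let $\NN(Y;\xi)$ be the space of paths from the zero section to the base point, which is the section at infinity. If $\NN(Y;\xi)$ is non-empty, then it is equivalent to an infinite loop space.

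A nowhere zero section $s$ over a subcomplex $Y'$ gives the point $(us)_{u\in[0,\infty]}$ of $\NN(Y';\xi)$. Together with the zero section over $Y$, this point represents the relative Euler class $\gamma(\xi;s)\in\omega^0(Y,Y';-\xi)$. By construction,
\begin{equation}\label{eq:rel}
\gamma(\xi;s)=0\iff[s]\in\operatorname{im}\bigl(\pi_0\NN(Y;\xi)\to\pi_0\NN(Y';\xi)\bigr).
\end{equation}

Let $\K=\R$ or $\C$, let $d=\dim_\R\K$, and let $H_\K$ be the dual of the tautological line bundle. An isometric embedding $\K^l\to\K^m$ restricts to an embedding of each line. It therefore gives a nowhere zero section of $H_\K\otimes\K^m$ over $\K P^{l-1}$.

\begin{lemma}\label{l:conn}
Let $c=d(m-l+1)-1\geq2$. The resulting map from the Stiefel manifold $V_l(\K^m)$ to $\NN(\K P^{l-1};H_\K\otimes\K^m)$ is $(2c-1)$-connected.
\end{lemma}

\begin{proof}
We use induction on $l$; for $l=0$ both spaces are points. Restriction to $\K^{l-1}$ gives a map of fibrations, and by induction it suffices to treat the fibres. The fibre over $s'\in V_{l-1}(\K^m)$ is the unit sphere $S^c$ of $(\operatorname{im}s')^\perp$.

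Parametrise the top cell of $\K P^{l-1}$ by $x\mapsto[x:\sqrt{1-|x|^2}]$, $x\in D(\K^{l-1})$. The other fibre is then the space of maps from this disc to $\NN(\mathrm{pt};\K^m)\simeq QS^{dm-1}$ with prescribed boundary values, so it is equivalent to $QS^c$. The map of fibres is adjoint to
\[
(x,v)\mapsto s'x+\sqrt{1-|x|^2}\,v,
\]
which identifies the join $S(\K^{l-1})*S^c$ with $S^{dm-1}$. It is thus a generator of $\pi_c(QS^c)$, and is $(2c-1)$-connected by Freudenthal's theorem.
\end{proof}

\subsection{The class $\kappa$}\label{ss:kappa}
Write $\R P$ and $\C P$ for the real and complex projective spaces of $W$. The projection $q\colon\R P\to\C P$ is the circle bundle $S(H^2)$. A real-linear map from a real line $\ell$ to a complex vector space extends uniquely to a complex-linear map on $\C\ell$. Hence $q^*(H\otimes_\C F)=H_\R\otimes_\R F$, and $\iota$ gives a nowhere zero section of $H\otimes F$ over $B\times S(H^2)$.

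\begin{definition}\label{d:kappa}
The class $\kappa(E,J)$ is the relative Euler class
\[
\gamma(H\otimes F;\iota)\in\omega^0\bigl(B\times D(H^2),B\times S(H^2);-H\otimes F\bigr)=\omega^0(B\times\C P;H^2-H\otimes F).
\]
\end{definition}

The class is natural in $B$. Forgetting the section, and using the multiplicativity of Euler classes, we have
\begin{equation}\label{eq:mult}
\gamma(H^2)\,\kappa(E,J)=\gamma(H\otimes F),\qquad
\kappa(E\oplus E',J\oplus i)=\kappa(E,J)\,\gamma(H\otimes E')
\end{equation}
for every complex bundle $E'$. Put $\NN_\R=\NN(B\times\R P;H_\R\otimes F)$ and $\NN_\C=\NN(B\times\C P;H\otimes F)$.

\begin{proposition}\label{p:div}
Over a finite complex of any dimension, $\kappa(E,J)$ is divisible by $\gamma(H^2)$ if and only if the orbit of $\iota$ becomes null-homotopic under $\MM\to\NN_\R$.
\end{proposition}

\begin{proof}
By the Gysin sequence of $q$, divisibility is equivalent to $q^*\kappa(E,J)=0$. The pull-back of $(D(H^2),S(H^2))$ along $q$ is $\R P\times(D^2,T)$, where $\R P\times T$ maps to $S(H^2)=\R P$ by $(\ell,t)\mapsto e^{-i\pi t}\ell$.

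At $(\ell,t)$ the pulled-back section is the complex-linear map $\C\ell\to F$ which agrees with $\iota$ on $e^{-i\pi t}\ell$. On $w\in\ell$ its value is
\[
e^{\pi tJ}\iota(e^{-i\pi t}w)=(t\cdot\iota)(w).
\]
So $q^*\kappa(E,J)$ is the relative Euler class over $B\times\R P\times(D^2,T)$ defined by the orbit of $\iota$. By \eqref{eq:rel}, it vanishes exactly when the corresponding map $T\to\NN_\R$ extends over $D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:meta} a) and b)]
Apply Lemma~\ref{l:conn} in each fibre over $B$ and pass to sections. The map $\MM\to\NN_\R$ is $(4k-1-\dim B)$-connected, and $\MM_\C\to\NN_\C$ is $(4k+1-\dim B)$-connected. These maps intertwine the inclusion $\MM_\C\to\MM$ and $q^*\colon\NN_\C\to\NN_\R$.

If $\dim B\leq4k-2$, both maps are bijective on components. By \eqref{eq:rel}, $\kappa(E,J)=0$ if and only if the component of $\iota$ in $\NN_\R$ comes from $\NN_\C$. Part a) now follows from Lemma~\ref{l:orbit} b).

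If $\dim B\leq4k-3$, then $\MM\to\NN_\R$ is injective on fundamental groups. Part b) follows from Proposition~\ref{p:div} and Lemma~\ref{l:orbit} a).
\end{proof}

\section{Turning rank-$2k$ bundles over spheres}\label{s:spheres}

The proof of Theorem~\ref{t:spheres} has three steps. We treat stably trivial bundles in Section~\ref{ss:triv}, find a rational restriction in Section~\ref{ss:rat}, and construct turned bundles with given stable class in Section~\ref{ss:exist}. The last two steps also yield the examples for Theorem~\ref{t:meta} c). Since $N$ is large, we identify the homotopy groups of $V$, $SO_{2k+2N}$ and $U_{k+N}$ with those of $SO/SO_{2k}$, $SO$ and $U$.

\subsection{Stably trivial bundles}\label{ss:triv}
We use the theorem of Barratt and Mahowald \cite{BM} that $\pi_{4i-1}(SO_{2i+1})\to\pi_{4i-1}(SO)$ is onto for $i>4$; see also \cite{DM}. The following consequence is well known.

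\begin{lemma}\label{l:BM}
Let $k\geq9$. The map $p_*\colon\pi_m(SO)\to\pi_m(V)$ is injective if $m=4i-1$ with $i\geq k$, and is zero otherwise.
\end{lemma}

\begin{proof}
In the first case $\pi_m(SO_{2k})$ is finite and $\pi_m(SO)=\Z$. In the other cases we must show that $\pi_m(SO_{2k})\to\pi_m(SO)$ is onto. This holds by connectivity for $m\leq17$, and by the theorem just quoted for $m=4i-1$ with $4<i<k$.

It remains to treat $m=16+8l$ and $m=17+8l$. The second case follows from the first by composing with $\eta$. Let $C=S^{16}\cup_2e^{17}$. The generator of $\pi_{16+8l}(SO)=\Z/2$ extends over $\Sigma^{8l}C$. The iterated Adams map $\Sigma^{8l}C\to C$ is an isomorphism in $K$-theory \cite{AdJ}, and hence in $KO$-theory. So the extension factors through a map $C\to SO$, which compresses into $SO_{2k}$ because $\dim C\leq2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spheres} a)]
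Represent $\alpha$ by a map $S^n\to V$ which equals $\iota_0$ on the lower hemisphere. Up to the sign convention for $\partial$, the bundle $\partial\alpha$ is the orthogonal complement $E$ of $\alpha$ in the trivial bundle $\C^k\oplus W$. Identify $E\oplus W$ with this trivial bundle, so that $\iota=\alpha$.

The positive turnings of $E\oplus W$ are the paths $\lambda_te^{i\pi t}$, where $\lambda$ is a loop in $\operatorname{Map}(S^n,SO_{2k+2N})$ whose value at a point of $S^n$ is a null-homotopic loop. We may assume that $\lambda_t=1$ on the upper hemisphere, so that $\lambda$ is an arbitrary element of $\pi_{n+1}(SO)$. The loop of Lemma~\ref{l:orbit} a) is the orbit of $\alpha$ on the upper hemisphere and $\lambda_t\iota_0$ on the lower one. It represents
\[
\theta\alpha+p_*\lambda\in\pi_{n+1}(V)\cong\pi_1(\operatorname{Map}(S^n,V),\alpha).
\]
So $E$ is positive-turnable if and only if $\theta\alpha\in\operatorname{im}p_*$.

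The group $\pi_m(V)$ is infinite only for $m=2k$ and for $m=4i-1\geq4k-1$. No two of these degrees are consecutive, so $\theta\alpha$ has finite order. Since $\operatorname{im}p_*$ is torsion-free by Lemma~\ref{l:BM}, the condition becomes $\theta\alpha=0$.
\end{proof}

\subsection{A rational restriction}\label{ss:rat}
Let $s_i=i!\,\mathrm{ch}_i(F)$ be the $i$th power sum of the Chern roots $x_a$ of $F$, and let $p(E)$ be the total Pontryagin class.

\begin{lemma}\label{l:rat}
Suppose that $J$ is induced by a turning of $E$ and that $\eu(E)$ is rationally zero. Then $p(E)(s_1-s_3+s_5-\cdots)$ vanishes rationally in all degrees $\geq4k-2$.
\end{lemma}

\begin{proof}
If $\psi$ is the turning, then the loop $\psi_t^2$ is the clutching function of a rank-$2k$ bundle $\widehat E$ over $B\times S^2$. The loops $\psi_t^2\oplus e^{2\pi it}$ and $e^{2\pi tJ}$ are homotopic. Hence $\widehat E\oplus(W\otimes L)\cong F\otimes L$ as real bundles, where $L\to S^2$ is the line bundle clutched by $e^{2\pi it}$. With $u=c_1(L)$ and $u^2=0$, we obtain rationally
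\[
p(\widehat E)=\prod_a\bigl(1+(x_a+u)^2\bigr)=p(E)\bigl(1+2u(s_1-s_3+\cdots)\bigr).
\]
Now $p_i(\widehat E)=0$ for $i>k$. Also $p_k(\widehat E)=\eu(\widehat E)^2=0$, because $\eu(\widehat E)$ is a multiple of $u$.
\end{proof}

\subsection{Turned bundles with given stable class}\label{ss:exist}
The next proposition is the main step. The idea of desuspending a bundle by playing high Adams filtration against a vanishing line comes from work on geometric dimension; compare \cite{BM,DM}. We apply it to the pair $(V,X)$, in order to control the orbit as well as the bundle.

\begin{proposition}\label{p:exist}
Let $n=2j+2$, where $k\leq j\leq2k-2$ and $j<2^{k-5}$. Let $\bar g\in\pi_{n-1}(X)$ be the image of a generator $g\in\pi_{n-1}(U)$. There is a map $f\colon(D^n,S^{n-1})\to(V,X)$ such that $f|_{S^{n-1}}$ represents an odd multiple of $\bar g$ and $\Theta(f)$ is stably null-homotopic.
\end{proposition}

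In the proof we identify based spaces with their suspension spectra. Let $I$ be the fibre of the unit $S^0\to H\Z/2$, and let $I^a$ be its $a$th smash power. A map into $Y$ has Adams filtration at least $a$ if it lifts to $I^a\wedge Y$. If $Y$ is bounded below and of finite type, a homotopy class of infinite filtration has odd order. Put $s=j-k+5$.

\begin{lemma}\label{l:filt}
The stable class of $\bar g$ has Adams filtration at least $s$.
\end{lemma}

\begin{proof}
The class $g$ is the suspension of a generator $b\in\pi_{2j}(BU)$ followed by the Bott map $\Sigma BU\to U$. So it suffices to bound the filtration of $b$.

Let $BU\langle2l\rangle$ be the $(2l-1)$-connected cover of $BU$. By Stong's calculation \cite{Stong}, its mod $2$ cohomology is generated by the image of $H^*(K(\Z,2l);\Z/2)$ and by classes of degree at least $2^{l+1}$. Therefore $BU\langle2l+2\rangle\to BU\langle2l\rangle$ is zero on reduced mod $2$ homology in degrees $\leq2j$ whenever $2^l>j$. In that case its restriction to the $2j$-skeleton lifts to $I\wedge BU\langle2l\rangle$. As $I$ is connective, the lift compresses into the smash product of $I$ with the $2j$-skeleton of $BU\langle2l\rangle$.

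The class $b$ lifts to $BU\langle2j\rangle$. Composing the lifts just constructed for $l=j-1,j-2,\dots,k-5$ gives filtration at least $j-k+5$.
\end{proof}

\begin{lemma}\label{l:van}
The images of the two maps
\[
\pi_{n-1}(I^s\wedge V)\to\pi_{n-1}(I^{s-1}\wedge V),\qquad
\pi_{n+1}(I^{s-1}\wedge V)\to\pi^S_{n+1}(V)
\]
consist of elements of odd order.
\end{lemma}

\begin{proof}
We use two vanishing theorems of Adams \cite{AdP} over the mod $2$ Steenrod algebra. First, $\Ext^{a,t}(\Z/2,\Z/2)=0$ for $0<t-a<2a-3$. Second, if a module $A$ is free over the exterior algebra on $Sq^1$ and is zero below degree $l$, then $\Ext^{a,t}(A,\Z/2)=0$ for $t-a-l<2a-2$.

Through degree $4k$, the reduced cohomology of $V$ agrees with that of $\R P^\infty/\R P^{2k-1}$. The latter is an extension of $\Z/2$ in degree $2k$ by an $Sq^1$-free module beginning in degree $2k+1$. So the Adams $E_2$-term of $V$ vanishes in stem $m$ and filtration $a$ whenever
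\[
m\leq4k-1\quad\text{and}\quad0<m-2k<2a-3.
\]
Since $2(s-1)-3=n+3-2k$, it vanishes in stems $n\pm1$ for all $a\geq s-1$. This proves the claim for the second map.

For the first, let $y\in\pi_{n-1}(I^a\wedge V)$ with $a\geq s$. Its image in the $E_1$-term is a cycle, and hence a $d_1$-boundary. Thus $y$ lifts to $I^{a+1}\wedge V$ after we subtract an element which maps to zero in $\pi_{n-1}(I^{a-1}\wedge V)$. Repeating this shows that the image of $y$ in $\pi_{n-1}(I^{s-1}\wedge V)$ has infinite filtration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
We first express $\Theta$ by a stable map. Let $Y$ be obtained from $T\times V$ by collapsing each circle $T\times\{x\}$ with $x\in X$. The action and the projection give maps $\mu,\mathrm{pr}\colon Y\to V$, which agree on $\{0\}\times V$. So the stable map $\mu-\mathrm{pr}$ factors through a stable map
\[
\bar\theta\colon Y/V=\Sigma(V/X)\to V.
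\]
A map $f\colon(D^n,S^{n-1})\to(V,X)$ induces a map $S^{n+1}\to Y$. Its composite with $\mu$ is $\Theta(f)$, and its composite with $\mathrm{pr}$ factors through $D^n$. Hence the stable class of $\Theta(f)$ is $\bar\theta_*[f]$, where $[f]\in\pi_n^S(V/X)$.

By Lemma~\ref{l:filt}, $\bar g$ lifts to $I^s\wedge X$. Let $y\in\pi_{n-1}(I^{s-1}\wedge X)$ be the image of such a lift. By Lemma~\ref{l:van}, an odd multiple of $y$ maps to zero in $\pi_{n-1}(I^{s-1}\wedge V)$. That multiple is the boundary of an element of $\pi_n(I^{s-1}\wedge V/X)$. Let $x\in\pi_n^S(V/X)$ be the image of this element. Its boundary is an odd multiple of $\bar g$. The class $\bar\theta_*x$ has filtration at least $s-1$, so it has odd order by Lemma~\ref{l:van}. After replacing $x$ by an odd multiple, we have $\bar\theta_*x=0$.

Finally, $(V,X)$ is $(2k-1)$-connected, $X$ is $2k$-connected and $n\leq4k-2$. By homotopy excision, $\pi_n(V,X)\to\pi_n^S(V/X)$ and $\pi_{n-1}(X)\to\pi_{n-1}^S(X)$ are isomorphisms. We take $f$ to represent $x$.
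\end{proof}

\begin{corollary}\label{c:exist}
For $n$ and $k$ as in Proposition~\ref{p:exist}, there is a pair $(E,J)$ over $S^n$, with $E$ of rank $2k$, such that $F$ represents an odd multiple of a generator of $\wt K(S^n)$ and $\kappa(E,J)$ is divisible by $\gamma(H^2)$. If $n\leq4k-4$, then $J$ is induced by a turning.
\end{corollary}

\begin{proof}
We may assume that $f|_{S^{n-1}}=g'\iota_0$, where $g'\colon S^{n-1}\to U_{k+N}$ represents an odd multiple of $g$. Let $F$ be the bundle clutched by $g'$. The maps $f$ on the upper hemisphere and $\iota_0$ on the lower one define a real embedding $\iota\colon W\to F$. Let $E$ be its complement.

The orbit of $\iota$ is constant on the lower hemisphere and represents $\Theta(f)$ on the upper one. The space $\NN(\R P;H_\R\otimes\C^{k+N})$ is equivalent to an infinite loop space, so the map from $V$ to it kills the stably trivial class $\Theta(f)$. Thus the orbit is null-homotopic in $\NN_\R$. Now apply Proposition~\ref{p:div} and Theorem~\ref{t:meta} b).
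\end{proof}

\subsection{The stable image and the optimal range}

\begin{proof}[Proof of Theorem~\ref{t:spheres} b)]
Turnable bundles are stably complex, so the image lies in $r\wt K(S^n)$. We may therefore assume that $n$ is even.

Suppose that $n>4k-4$ and that $E$ has a turning which induces $J$. Then $\eu(E)=0$. If $4\mid n$, then $n/4\geq k$, so $p_{n/4}(E)=0$ and $E$ is stably trivial. If $n\equiv2\pmod4$, then Lemma~\ref{l:rat} gives $\mathrm{ch}_{n/2}(F)=0$. So $F$, and with it $E$, is stably trivial.

If $n\leq2k$, every element of $\wt K(S^n)$ is represented by a complex bundle of rank $k$, which is positive-turnable.

Suppose that $2k<n\leq4k-4$. Then $j=n/2-1$ satisfies $k\leq j\leq2k-3<2^{k-5}$, because $k\geq9$. By Corollary~\ref{c:exist}, the image of $\mathcal T_{n,k}$ contains an odd multiple of a generator of $r\wt K(S^n)$. By Lemma~\ref{l:BM}, every class in $\wt{KO}(S^n)$ is represented by a rank-$2k$ bundle. Four times any element of $\pi_{n-1}(SO_{2k})$ is positive-turnable \cite[Proposition 1.6 and Theorem 1.7]{CNSY}. So the image also contains $4\wt{KO}(S^n)$, and hence all of $r\wt K(S^n)$.
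\end{proof}

\begin{remark}\label{r:small}
For every $k\geq2$ the proofs show that $\partial\alpha$ is positive-turnable if and only if $\partial\theta\alpha=0$, and that turnable bundles over $S^n$ are stably trivial when $n>4k-4$. The stable image of $\mathcal T_{n,k}$ is left undetermined only for the finitely many pairs with $k\leq8$ and $2k+2\leq n\leq4k-4$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:meta} c)]
Let $k\geq11$ be odd, and apply Corollary~\ref{c:exist} with $j=2k-2$ and $n=4k-2$. Since $n\equiv2\pmod8$, the map $r$ is onto $\wt{KO}(S^n)=\Z/2$. So $E$ is stably non-trivial. By Theorem~\ref{t:spheres} b), it is not positive-turnable with either orientation.

Let $k\geq12$ be even, and let $E_0\to S^{4k-6}$ be the example of rank $2k-2$ just constructed. Let $E\to S^{4k-6}\times\C P^2$ be the product of $E_0$ and the Hopf line bundle. By \eqref{eq:mult}, $E$ has a stable complex structure for which $\kappa$ is divisible by $\gamma(H^2)$. We have $\eu(E)=0$ and $p(E)=1+x^2$, where $x$ generates $H^2(\C P^2;\Z)$.

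Suppose that $E$ has a turning, and let $F$ be the complex bundle which it induces. Write $[F]=y'+\beta y$, where $y,y'\in K(\C P^2)$ and $\beta$ generates $\wt K(S^{4k-6})$. Put $z=\mathrm{ch}\,\beta$. The rank $a$ of $y$ is odd, because $E_0$ is stably non-trivial. Moreover
\[
2z\,c_1(y)=2\,\mathrm{ch}_{2k-2}(F)=\mathrm{ch}_{2k-2}(E\otimes\C)=0.
\]
So $c_1(y)=0$, and $\mathrm{ch}_2(y)=-c_2(y)=bx^2$ for an integer $b$. Lemma~\ref{l:rat} now gives
\[
0=s_{2k-1}-x^2s_{2k-3}=\bigl((2k-1)!\,b-(2k-3)!\,a\bigr)zx^2.
\]
Hence $a=(2k-1)(2k-2)b$ is even, which is a contradiction.
\end{proof}

\section{Turning rank-$2k$ bundles over $2k$-complexes}\label{s:2k}

In dimension $2k$ the orbit of $\iota$ can be computed cell by cell. We do this first and then derive the applications.

\subsection{The cohomological criterion}
For the moment let $B$ have any dimension. As $X$ is $2k$-connected, there is a complex-linear isometric embedding $s_0\colon W\to F$ over the $(2k+1)$-skeleton. It is unique up to homotopy over the $2k$-skeleton. Define
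\[
\delta(E,J)\in H^{2k}(B;\pi_{2k}(V))=H^{2k}(B;\Z)
\]
to be the primary difference of the sections $\iota$ and $s_0$ of the bundle with fibre $V$. All coefficient systems here are constant, since $U_{k+N}$ is connected.

The total space of this bundle carries the orthogonal complement bundle. Its Euler class takes the value $2$ on $\epsilon$, and pulls back to $\eu(E)$ under $\iota$ and to $c_k(J)$ under $s_0$. This gives \eqref{eq:delta}. For $\dim B\leq2k$, Lemma~\ref{l:orbit} b) shows that $J$ is induced by a complex structure exactly when $\delta(E,J)=0$; compare \cite[Theorem 1.7]{Th}.

Now let $\dim B\leq2k$, and let $s\in\MM$ lie in the component of $\iota$. Let $\MM'$ be the analogue of $\MM$ over the skeleton $B^{2k-1}$. The fibre through $s$ of the restriction $\MM\to\MM'$ is equivalent to a product of copies of $\Omega^{2k}V$, one for each $2k$-cell. Its inclusion induces
\[
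\Lambda\colon C^{2k}(B;\pi_{2k+1}(V))\to\pi_1(\MM,s).
\]

\begin{lemma}\label{l:kernel}
A cochain lies in $\ker\Lambda$ if and only if its cohomology class lies in the image of $Sq^2_EH^{2k-2}(B;\Z)$ under the coefficient map $\Z/2\to\pi_{2k+1}(V)$, $1\mapsto\epsilon\eta$.
\end{lemma}

\begin{proof}
The kernel is the image of the boundary map from $\pi_2(\MM',s)$. An element of this group is represented by a section $\sigma$ over $B\times\mathrm{pt}\cup B^{2k-1}\times S^2$ which equals $s$ on $B\times\mathrm{pt}$. This subcomplex is the $(2k+1)$-skeleton of $B\times S^2$. Up to sign, the boundary of $[\sigma]$ is the obstruction cocycle to extending $\sigma$ over $B\times S^2$.

Changing $\sigma$ on the $(2k+1)$-cells changes this cocycle by an arbitrary coboundary. Its cohomology class depends only on the primary difference of $\sigma$ and the constant extension of $s$. That difference is $y\times u$, where $u$ generates $H^2(S^2;\Z)$ and $y\in H^{2k-2}(B;\Z)$ is arbitrary.

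The embeddings which agree with $s$ on all but the first real basis vector of $W$ form a sphere bundle $S(E\oplus\R)$, whose fibre represents $\pm\epsilon$. So every $y$ is realised by a section $\sigma$ of this subbundle. We now use Liao's formula \cite{Liao}: if two sections of an oriented $S^m$-bundle, $m\geq3$, over the $(m+1)$-skeleton have primary difference $d$, then their secondary obstructions differ by $Sq^2\rho_2d+w_2\,\rho_2d$. The constant extension of $s$ is a global section. The obstruction for $\sigma$ in the sphere bundle is therefore $Sq^2_E(y)\times u$, with coefficients in $\pi_{2k+1}(S^{2k})$. The lemma follows by naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2k}]
Deform $\iota$ to a section $s$ which agrees with $s_0$ over $B^{2k-1}$. Let $d$ be the difference cochain, which represents $\delta(E,J)$. Since $s_0$ is fixed by $T$, the orbit of $s$ is constant over $B^{2k-1}$.

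Over the characteristic disc of a $2k$-cell $e$, trivialise $F$ as $\C^k\oplus W$ so that $s_0=\iota_0$. Then $s$ represents $d(e)\epsilon$ and its orbit represents $d(e)\theta\epsilon$. The class of the orbit of $s$ is thus $\Lambda(d\otimes\theta\epsilon)$. By Lemmas~\ref{l:orbit} and~\ref{l:kernel}, $J$ is induced by a turning if and only if
\[
\delta(E,J)\otimes\theta\epsilon=Sq^2_E(y)\otimes\epsilon\eta\quad\text{in }H^{2k}(B;\pi_{2k+1}(V))
\]
for some $y\in H^{2k-2}(B;\Z)$.

Now apply Lemma~\ref{l:bottom}. For even $k$ the two sides lie in complementary summands, so the equation is solvable exactly when $\rho_2\delta(E,J)=0$. For odd $k$ it reads $\rho_4\delta(E,J)=(\times2)Sq^2_E(y)$.
\end{proof}

\subsection{Applications}
If $B$ is a closed connected oriented $2k$-manifold and $w_2(E)=w_2(TB)$, then $Sq^2_E=0$ by Wu's formula. In that case \eqref{eq:delta} turns the condition of Theorem~\ref{t:2k} into
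\begin{equation}\label{eq:cong}
\eu(E)\equiv c_k(J)\pmod4\quad(k\text{ even}),\qquad
\eu(E)\equiv c_k(J)\pmod8\quad(k\text{ odd}).
\end{equation}
Every class in $\wt K(B)$ whose realification is the stable class of $E$ arises from some $J$. This holds for either orientation of $E$, because $E\oplus W$ has an orientation-reversing automorphism.

\begin{proof}[Proof of Corollary~\ref{c:S2k}]
Apply \eqref{eq:cong} to both orientations, and recall that a generator of $\wt K(S^{2k})$ has $c_k=\pm(k-1)!$. For $k=2$ every bundle is stably complex and $c_2(J)=-p_1(E)/2$. For $k=3$ the Euler number is even and $c_3(J)$ takes every even value. For $k=4$ the map $r$ is multiplication by $2$, and $c_4(J)=\pm6m$. For $k\geq5$ we have $8\mid(k-1)!$, and $r$ is onto when $k$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mfd}]
For odd $k$, conjugating a $K$-theory class changes the sign of $c_k$. So \eqref{eq:cong} gives the same condition for both orientations, which proves b).

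Let $k=2m$. The Hirzebruch genus $\chi_y=\sum_{l=0}^k\chi^ly^l$ of the stably complex manifold $(M,J)$ has integer coefficients with $\chi^l=\chi^{k-l}$. Its values at $-1$ and $1$ are $c_k(J)[M]$ and $\sigma(M)$. (These facts hold for projective manifolds \cite{Hir}, which generate complex bordism.) We obtain Hirzebruch's congruence
\[
c_k(J)[M]=(-1)^m\chi^m+2\sum_{l<m}(-1)^l\chi^l\equiv(-1)^m\sigma(M)\pmod4.
\]
Part a) follows from \eqref{eq:cong}, applied to both orientations of $M$.
\end{proof}

\begin{remark}\label{r:error}
Let $k\geq5$ be odd and let $\tau$ be the clutching class of $TS^{2k}$. The bundle $2\tau$ has Euler number $4$. It is turnable according to \cite[Theorem 1.3]{CNSY}, but not according to Corollary~\ref{c:S2k}. Here is a direct check.

Represent $\tau$ by $x\mapsto R_xR_v$, where $R_x$ is the reflection along $x$ and $v$ is a fixed unit vector. Represent the generator $\eta\in\pi_1(SO_{2k})$ by a loop fixing $v$. Then
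\[
\eta(t)\tau(x)\eta(t)^{-1}=\tau(\eta(t)x).
\]
The maps $(t,x)\mapsto\eta(t)x$ and $(t,x)\mapsto x$ agree on $S^1\vee S^{2k-1}$. They differ on the top cell by the image of $\eta$ under the $J$-homomorphism, which is $\eta_{2k-1}$. This gives the classical formula $\langle\eta,\tau\rangle=\tau\eta_{2k-1}$ for the Samelson product; compare \cite{J76}. This element is non-zero \cite{Ker}. In the notation of \cite[Theorem 1.7 d)]{CNSY}, we get $2\TO_\gamma(\tau)=\TO_\eta(\tau)\neq0$ for both classes of path $\gamma$. So $2\tau$ is not turnable, and $\tau$ is an example of the kind sought in \cite[Remark 1.8]{CNSY}.

The computation $\TO_\eta(\tau)=0$ in \cite{CNSY} relies on its sequence (4.1), which asserts that $\pi_{2k}(SO_{2k})\to\pi_{2k}(S^{2k-1})$ is onto. For odd $k$ this map is zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:chern}]
By Theorem~\ref{t:2k}, $\rho_2\delta(E,J)$ vanishes on the $2k$-skeleton, for either parity of $k$. Restriction to that skeleton is injective on $H^{2k}(-;\Z/2)$. So $\delta(E,J)$ is divisible by $2$, and \eqref{eq:delta} shows that $4$ divides $c_k(J)-\eu(E)$.

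By Lemma~\ref{l:orbit}, Proposition~\ref{p:div} and \eqref{eq:mult}, the class $\gamma(H\otimes F)$ is divisible by $\gamma(H^2)^2$. Pass to integral cohomology and put $u=c_1(H)$. We find that
\[
\eu(H\otimes F)=\sum_{i=1}^Nc_{k+i}(J)\,u^{N-i}\in H^*(B;\Z)[u]/(u^N)
\]
is divisible by $(2u)^2$. Hence each $c_{k+i}(J)$ is divisible by $4$. The last statement follows from Corollary~\ref{c:exist} with $j=i-1$.
\end{proof}

\begin{question}
What is the least $k_0$ such that Theorem~\ref{t:spheres} holds for all $k\geq k_0$? Is the bound $4k-3$ for turnability in Theorem~\ref{t:meta} also optimal when $k\leq10$?
\end{question}

\end{document}
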